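# A short proof of Wraith's theorem on Ricci positive metrics on homotopy spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wraith proved that the moduli space of Ricci positive metrics on a homotopy sphere in $bP_{4k}$, $k\ge 2$, has infinitely many components. We give a short proof that uses no surgery or gluing theorem for Ricci curvature. Sphere bundles are joined along an explicit neck whose two warping functions are powers of the radius. The same neck gives the extension of positive scalar curvature over the plumbing: on each side of its waist, one fills in the smaller sphere.

## 1. Introduction

Spaces of metrics carry the $C^\infty$ topology. We write *psc* for positive scalar curvature, and call two metrics *psc-isotopic* if a path of psc metrics joins them.

**Theorem A** (Wraith [W3]). *Let $k\ge2$, and let $\Sigma^{4k-1}$ be a homotopy sphere that bounds a parallelisable manifold. Then the moduli space $\mathcal R^{\mathrm{Ric}>0}(\Sigma)/\mathrm{Diff}(\Sigma)$ has infinitely many connected components.*

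The analogue for scalar curvature is due to Carr [C] for spaces of metrics and to Kreck and Stolz [KS] for moduli spaces. Their index argument reduces Theorem A to the following statement, which contains the difficulty.

**Theorem B.** *Let $n\ge3$, and let $X$ be a plumbing of linear $D^n$-bundles over $S^n$ according to a finite tree. Then $\partial X$ has a Ricci positive metric $h$, and $X$ has a psc metric with totally geodesic boundary whose restriction to $\partial X$ is psc-isotopic to $h$.*

### Previous proofs

Wraith [W3] starts from the metrics produced by his surgery theorem [W1, W2], which extends work of Sha and Yang [SY]. He deforms these metrics inductively along the tree, extends them over each handle by cutting a solid tube out of a larger one, and then deforms the result near the boundary.

Reiser [R] gave another surgery construction, using Perelman's gluing theorem and warping functions defined by differential equations. Dessai [D, Theorem 4.10] adapted Reiser's approach to obtain the psc extension for a larger class of plumbings. These are the two routes to Theorem B known to me. Burdick's generalisation of Theorem A [Bu] uses Wraith's extension as an input. The Sasakian construction of [BGN] gives Ricci positive metrics on these spheres, but does not separate components of the Ricci positive moduli space.

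### What is new

The statements above are known. The contribution is a direct proof of Theorem B, including the existence of $h$. It rests on two observations about the neck
$$dr^2+(Ar^{\alpha})^2g_{S^{n-1}}+(Br^{\beta})^2g_{S^{n-1}},\qquad \alpha=1+\gamma,\quad \beta=2\gamma,\quad \gamma>0\text{ small}.$$

1. Up to scale, these necks form a one-parameter family. Sphere bundles with such ends therefore overlap isometrically once their fibre radii are matched. One small parameter controls the whole tree, and no surgery theorem, Perelman gluing or analysis of differential equations is needed.
2. The neck is almost cylindrical at its waist, where the two radii agree. After one cutoff there, we can replace each fibre sphere by a fixed psc disc. The boundary is then automatically totally geodesic. This replaces the inductive deformation, the handle extension and the boundary estimates.

Sections 2–5 prove Theorem B using only the curvature formulas for warped products and Riemannian submersions. Section 6 deduces Theorem A by Carr's argument, using classical topology and Lichnerowicz's theorem for closed manifolds.

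Several ingredients come from earlier work. Balancing a convex warping function against a concave one is the idea of [SY]. The tensor $T$ below is the Bakry–Émery tensor, used as in Lott [Lo]. Warping by a small power of the distance from a point appears in Hupp–Naber–Wang [HNW]; see also [RT]. Torpedo metrics and their use on handles come from [GL, Ga, C, Wa].

## 2. The neck

Put $q=n-1\ge2$, and let $g_S$ be the unit round metric on $S^q$. For a metric $g$ and a positive function $u$ on an $n$-manifold, set
$$T=T(g,u)=\mathrm{Ric}_g-q\,\frac{\mathrm{Hess}_g u}{u}.$$
This is the horizontal part of the Ricci tensor of the warped product $g+u^2g_S$ [Be, 9.106]. It does not change when $u$ is multiplied by a constant.

If $g=dr^2+a(r)^2g_S$ and $u=u(r)$, the eigenvalues of $T$ are
$$T_{\rm rad}=-q\Big(\frac{a''}{a}+\frac{u''}{u}\Big),\qquad T_{\rm tan}=(q-1)\frac{1-a'^2}{a^2}-\frac{a''}{a}-q\frac{a'u'}{au}.\tag{1}$$
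The Ricci eigenvalues of $dr^2+a^2g_S+u^2g_S$ are $T_{\rm rad}$, $T_{\rm tan}$, and $T_{\rm tan}$ with $a$ and $u$ interchanged.

For $0<\gamma<1/6$, put
$$\alpha=1+\gamma,\qquad \beta=2\gamma,\qquad \kappa=\beta(1-\beta)-\alpha(\alpha-1)=\gamma(1-5\gamma)>0 .$$

**Lemma 1.** *Let $s(r)>0$ satisfy $0<s'\le1$ and $s''\le0$. Let $a$ and $u$ be positive constant multiples of $s^\lambda$ and $s^\mu$, where $\{\lambda,\mu\}=\{\alpha,\beta\}$. Then $T>0$ wherever $a\le e^{-4\gamma}s$.*

*Proof.* By (1),
$$T_{\rm rad}=q\kappa\frac{s'^2}{s^2}-q(\alpha+\beta)\frac{s''}{s}>0,\qquad 
T_{\rm tan}=\frac{q-1}{a^2}-\lambda\,(q-1+3q\gamma)\frac{s'^2}{s^2}-\lambda\frac{s''}{s}.$$
Since $q\le2(q-1)$, we have
$$\lambda(q-1+3q\gamma)\le(q-1)(1+\gamma)(1+6\gamma)<(q-1)e^{8\gamma}.$$
Hence $T_{\rm tan}>(q-1)(a^{-2}-e^{8\gamma}s^{-2})\ge0$. ∎

A *neck* is a metric
$$dr^2+(Ar^\alpha)^2g_S+(Br^\beta)^2g_S,\qquad A,B>0,$$
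on $(0,\infty)\times S^q\times S^q$. Since $e^{-4\gamma}>1/2$, Lemma 1 with $s=r$ gives:

> **(N)** A neck is Ricci positive wherever both radii $Ar^\alpha$ and $Br^\beta$ are at most $r/2$.

The radii agree only at the *waist* $r_*=(B/A)^{1/(\alpha-\beta)}$. The first sphere is the smaller one for $r<r_*$, and the second for $r>r_*$. Dividing all lengths, including $r$, by $r_*$ gives the *normalised neck*
$$N_\delta=dr^2+\delta^2r^{2\alpha}g_S+\delta^2r^{2\beta}g_S,\qquad \delta^{\alpha-\beta}=A^{1-\beta}B^{\alpha-1},\tag{2}$$
whose waist is at $r=1$.

## 3. The bases

Consider a pair $(g,u)$ on $S^n$ with finitely many punctures. Suppose that $g=dr^2+a(r)^2g_S$ in polar coordinates near a puncture. We speak of

- a *small end* if $r\to0$ at the puncture, $a=c_1r^\alpha$ and $u=c_2r^\beta$;
- a *large end* if $r\to\infty$ at the puncture, $a=c_1r^\beta$ and $u=c_2r^\alpha$.

Here $c_1,c_2$ are positive constants. In both cases $a/r\to0$, and we take the end to be a punctured neighbourhood on which $a\le r/2$.

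**Lemma 2.** *For every $d_0$ there is a $\gamma\in(0,1/6)$ with the following property. For all $0\le d\le d_0$ and $j\in\{0,1\}$, the sphere $S^n$ with $d+j$ punctures carries a pair $(g,u)$ with $T>0$ that has $d$ small ends and $j$ large ends, and satisfies $u=1$ on some ball.*

*Proof.* Choose $R\in(0,1)$ so that a ball of radius $1$ in the unit sphere $S^n$ contains $d_0+1$ disjoint closed balls of radius $R$.

*A small end.* We modify the pair $(a,u)=(\sin r,1)$ inside a round ball of radius $R$. Fix $0<r_0<\min(R,e^{-4})$. Choose a smooth concave function $s$ on $[0,R]$ with $s=cr$ near $0$ and $s=\sin r$ on $[r_0,R]$. It is obtained by rounding the corner of $\min(cr,\sin r)$, with $c<1$ close to $1$. Choose a smooth positive function $\chi$ on $(0,R]$ with $\chi=s$ on $(0,r_0]$ and $\chi=1$ near $R$. These choices do not depend on $\gamma$. Set
$$a=s\chi^\gamma,\qquad u=\chi^{2\gamma}.$$
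This pair is unchanged near $r=R$ and has a small end at $r=0$.

On $(0,r_0]$ we have $a=s^\alpha$, $u=s^\beta$ and $s\le e^{-4}$, so $T>0$ by Lemma 1. On $[r_0,R]$ the pair converges in $C^2$ to $(\sin r,1)$ as $\gamma\to0$, so $T>0$ there for small $\gamma$. Fix such a $\gamma$.

*A large end.* For large $r_1$, choose a smooth function $a$ with
$$a=\sin r\ \text{ on }[0,1],\qquad a=r^\beta\le r/2\ \text{ on }[r_1,\infty),\qquad a''<0\ \text{ on }(0,\infty).$$
This is possible because the chord slope $(r_1^\beta-\sin1)/(r_1-1)$ is asymptotic to $r_1^{\beta-1}$, and so lies strictly between the end slopes $\beta r_1^{\beta-1}$ and $\cos1$.

Since $\int^\infty dr/r$ diverges, there is a smooth function $\theta:[0,\infty)\to[0,\alpha]$ with $\theta=0$ on $[0,r_1]$, $\theta=\alpha$ for large $r$, and $r\theta'<\kappa$. Put
$$u(r)=\exp\int_0^r\frac{\theta(t)}{t}\,dt .$$
This defines a pair on $\mathbb R^n=S^n\setminus\{\infty\}$ with a large end.

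For $r\le1$ it is round with $u=1$. For $1\le r\le r_1$ we have $u=1$, $a''<0$ and $0<a'<1$, so $T>0$ by (1). For $r\ge r_1$, the inequality $\theta(\theta-1)\le\alpha(\alpha-1)$ gives
$$r^2T_{\rm rad}=q\big(\beta(1-\beta)-\theta(\theta-1)-r\theta'\big)\ge q(\kappa-r\theta')>0 .$$
Moreover $u'/u\le\alpha/r$, so $T_{\rm tan}$ is at least its value for $u=r^\alpha$. That value is positive by Lemma 1.

*Conclusion.* Start with the unit sphere and $u=1$ if $j=0$, and with the pair just constructed if $j=1$. Either contains $d+1$ disjoint round balls of radius $R$ on which $u=1$. Put small ends in $d$ of them. ∎

## 4. The Ricci positive metric

We first recall the plumbing. Each vertex $v$ of the tree carries an oriented Euclidean vector bundle $E_v\to S^n$ of rank $n$. Let $P_v$ be $S^n$ with one open disc removed for each edge at $v$, and trivialise $E_v$ over the closures of these discs. Then $X$ is the union of the disc bundles $D(E_v)|_{P_v}$ and one copy of $D^n\times D^n$ for each edge $vw$. The two faces $S^q\times D^n$ and $D^n\times S^q$ are attached over the corresponding boundary spheres of $P_v$ and $P_w$, and the angle along $S^q\times S^q$ is straightened.

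Thus $\partial X$ is the union of the sphere bundles $S(E_v)|_{P_v}$, glued along copies of $S^q\times S^q$ by interchanging base and fibre. All discs and fibres are parametrised preserving orientation. Below, this can be arranged by composing polar coordinates with a reflection.

**The blocks.** Choose a root of the tree. By Lemma 2, with one $\gamma$ for the whole tree, give each vertex $v$ a pair $(g_v,u_v)$ with a small end for each child and, unless $v$ is the root, a large end for its parent. Call the compact complement of the ends the *core*.

Let $K_v$ be a ball in the core on which $u_v=1$. Trivialise $E_v$ away from the centre of $K_v$, and choose a metric connection that is trivial outside a smaller concentric ball. For $\varepsilon_v>0$, give the sphere bundle over the punctured sphere the metric
$$h_v=g_v+(\varepsilon_vu_v)^2g_S,$$
where the horizontal spaces of the connection are orthogonal to the fibres.

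Over $K_v$ this is the canonical variation of a submersion with totally geodesic fibres [Be, 9.70]. Elsewhere it is a warped product [Be, 9.106]. So over the core, in an orthonormal frame of horizontal and vertical vectors,
$$\mathrm{Ric}(h_v)=\begin{pmatrix}T(g_v,u_v)+O(\varepsilon_v^2)&O(\varepsilon_v)\\ O(\varepsilon_v)&(q-1)(\varepsilon_vu_v)^{-2}I+O(1)\end{pmatrix}.$$
This is positive definite for small $\varepsilon_v$.

Over each end, $h_v$ is part of a neck. At a small end, $A$ is fixed and $B$ is proportional to $\varepsilon_v$, so $r_*\to0$ as $\varepsilon_v\to0$. At a large end, $B$ is fixed and $A$ is proportional to $\varepsilon_v$, so $r_*\to\infty$. Hence for small $\varepsilon_v$ each end contains the interval $[r_*/2,2r_*]$.

Cut off each end at its waist, and take the remaining compact base as $P_v$. On the retained part of an end, the fibre is the smaller sphere and the base sphere has radius at most $r/2$. By (N), $h_v$ is therefore Ricci positive on the whole block $S(E_v)|_{P_v}$.

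**Matching.** By (2), the parameter $\delta$ of each end at $v$ is a constant times a positive power of $\varepsilon_v$. Set $\varepsilon_v=\varepsilon$ at the root. Moving away from the root, for each child $w$ of a vertex $v$ choose the unique $\varepsilon_w$ for which the two ends belonging to the edge $vw$ have the same $\delta$. Every $\varepsilon_v$ and every $\delta$ is then a constant times a positive power of $\varepsilon$. So all these finitely many numbers tend to $0$ with $\varepsilon$.

Again moving away from the root, multiply each $h_w$ by a constant so that, for each edge, the two waists have the same radius. The two truncated ends of an edge are now the parts $r\ge1$ (parent) and $r\le1$ (child) of one segment of a constant multiple of $N_\delta$. The first sphere in (2) is the parent's base sphere and the child's fibre. The second is the parent's fibre and the child's base sphere.

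The blocks therefore join smoothly, by exactly the identifications that define $\partial X$. For all small $\varepsilon$ we obtain a Ricci positive metric $h$ on $\partial X$.

## 5. The filling

We fix three objects that do not depend on $\varepsilon$.

- A smooth function $\sigma:(0,\infty)\to(0,\infty)$ with $\sigma=1$ on $[3/4,5/4]$ and $\sigma(r)=r$ outside $[1/2,2]$.
- A smooth function $\psi:(0,1]\to(0,\infty)$ with $\psi(x)=2x/3$ near $0$ and $\psi(x)=x$ near $1$. Choose $L>0$ with $L^2>\sup|\psi''/\psi|$.
- A *torpedo metric* $g_D=dt^2+f(t)^2g_S$ on $D^n$. Here $f$ is concave, $f=\sin t$ near $0$, and $f=1$ on a boundary collar of length greater than $L$.

The scalar curvature of $g_D$ is $-2qf''/f+q(q-1)(1-f'^2)/f^2>0$. When working on a neck, we rescale so that it is normalised as in (2).

**Step 1: make each waist cylindrical.** For $0\le\tau\le1$ put $\sigma_\tau=(1-\tau)r+\tau\sigma$, and replace each neck by
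$$dr^2+\delta^2\sigma_\tau^{2\alpha}g_S+\delta^2\sigma_\tau^{2\beta}g_S .$$
This changes the metric only for $1/2\le r\le2$. There the scalar curvature is
$$q(q-1)\,\delta^{-2}\big(\sigma_\tau^{-2\alpha}+\sigma_\tau^{-2\beta}\big)+O(1),$$
uniformly in $\tau$. So for small $\varepsilon$, the metric $h$ is psc-isotopic to the metric $\tilde h$ obtained at $\tau=1$. For $|r-1|\le1/4$, the metric $\tilde h$ is the product $dr^2+\delta^2g_S+\delta^2g_S$.

**Step 2: fill the fibres.** In each block of $\tilde h$, replace the fibre $(S^q,g_S)$ by $(D^n,g_D)$, keeping the base metric, connection and warping function. This defines a metric on $D(E_v)|_{P_v}$, because $g_D$ is $O(n)$-invariant.

Over the core, before the constant rescaling of the block, the scalar curvature is $(\varepsilon_vu_v)^{-2}\,\mathrm{scal}(g_D)+O(1)$, again by [Be, 9.70, 9.106]. This is positive for small $\varepsilon$.

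Over a truncated end the metric is $dr^2+a^2g_S+b^2g_D$, where
$$(a,b)=(\delta\sigma^\alpha,\delta\sigma^\beta)\ \text{ if } r\ge1,\qquad (a,b)=(\delta\sigma^\beta,\delta\sigma^\alpha)\ \text{ if } r\le1 .$$
Its scalar curvature is
$$\frac{\mathrm{scal}(g_D)}{b^2}+\frac{q(q-1)}{a^2}-\Big[2q\frac{a''}{a}+2n\frac{b''}{b}+q(q-1)\frac{a'^2}{a^2}+nq\frac{b'^2}{b^2}+2nq\frac{a'b'}{ab}\Big].$$
The bracket does not depend on $\delta$. Since $\sigma=r$ outside $[1/2,2]$, its absolute value is at most $Cr^{-2}$. Since $\beta<1<\alpha$, we also have $b\le C\delta r$ in both cases. Here $C$ is independent of $r$ and $\delta$. The scalar curvature is thus at least
$$r^{-2}\big((C\delta)^{-2}\min\mathrm{scal}(g_D)-C\big),$$
which is positive for small $\varepsilon$.

Near the sphere bundle the filled metric has the form $\tilde h+F^2dt^2$, where $t$ is the collar coordinate of $g_D$ and neither $\tilde h$ nor $F$ depends on $t$. So the sphere bundle is totally geodesic, with induced metric $\tilde h$.

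**Step 3: insert $D^n\times D^n$ and straighten the angle.** For each edge, give $D^n\times D^n$ the psc metric $\delta^2(g_D+g_D)$. Near the waist, the two adjacent filled blocks are the products $dr^2+\delta^2(g_S+g_D)$ and $dr^2+\delta^2(g_D+g_S)$. They therefore join smoothly to the two faces of $D^n\times D^n$.

It remains to treat the corner $S^q\times S^q$. Take $\varepsilon$ so small that $\delta L<1/4$, and divide the metric by $\delta^2$. Each of the three pieces meeting at the corner contributes a flat quadrant times $S^q\times S^q$. So the corner has a neighbourhood with metric
$$d\rho^2+\rho^2d\phi^2+g_S+g_S,\qquad 0\le\rho\le L,\quad 0\le\phi\le3\pi/2 .$$
Replace this by
$$d\rho^2+L^2\psi(\rho/L)^2\,d\phi^2+g_S+g_S .$$
Nothing changes near $\rho=L$. Near $\rho=0$ the sector becomes a flat half-disc with polar coordinates $(\rho,2\phi/3)$. This is the standard straightening of the angle, so the metric is smooth on $X$.

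The new sector has Gauss curvature $-\psi''/(L^2\psi)>-1$, so the scalar curvature of the product exceeds $2q(q-1)-2>0$. The rays $\phi=0$ and $\phi=3\pi/2$ form one smooth geodesic, on which the length parameter is unchanged. Hence $\partial X$ is totally geodesic, with induced metric $\tilde h$.

We have imposed finitely many smallness conditions on $\varepsilon$. Any $\varepsilon$ satisfying them proves Theorem B. ∎

## 6. Proof of Theorem A

Let $n=2k\ge4$. We use the following classical facts.

**(a)** A plumbing $X$ as in Theorem B is homotopy equivalent to the wedge of its zero sections. In this basis its intersection matrix has the Euler numbers on the diagonal, $1$ for adjacent vertices and $0$ elsewhere. If the matrix is unimodular, $\partial X$ is a homotopy sphere [Br, V.2].

**(b)** If a homotopy $(4k-1)$-sphere bounds a parallelisable manifold, the signature of that manifold is divisible by $8$. There is an integer $t_k>0$ such that two such spheres are diffeomorphic whenever these signatures agree modulo $t_k$. This is [KM, §7] together with the $h$-cobordism theorem.

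**(c)** A closed spin $4k$-manifold $Z$ with a psc metric has $\hat A(Z)=0$ (Lichnerowicz). If $p_1(Z),\dots,p_{k-1}(Z)$ vanish, the signature theorem gives $\mathrm{sign}(Z)=-2^{2k+1}(2^{2k-1}-1)\hat A(Z)$. See [LM, KS].

**The plumbings.** For $m\ge1$, take two adjacent vertices $x,y$ carrying trivial bundles. Join $m$ copies of the $E_8$ tree to $x$, each by one edge, with $TS^n$ at all their vertices. Let $X_m$ be the resulting plumbing.

The classes $x,y$ span a hyperbolic plane. The map $z\mapsto z-(z\cdot x)y$ is an isometry from the span of the other vertices onto the orthogonal complement of this plane. So the intersection form is the sum of a hyperbolic plane and $m$ copies of $E_8$. It is unimodular, with signature $8m$.

The tangent bundle of $X_m$ is stably trivial on each zero section, hence on $X_m$. As $X_m$ is connected with nonempty boundary, it is parallelisable [KM, Lemma 3.4]. By (a) and (b), $\partial X_m$ is diffeomorphic to $\Sigma$ for infinitely many $m\ge1$.

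**Separating the metrics.** For each such $m$, let $h_m$ be the Ricci positive metric on $\partial X_m$ given by Theorem B. Let $U_m$ be the set of metrics on $\Sigma$ that are psc-isotopic to $\Phi^*h_m$ for some diffeomorphism $\Phi:\Sigma\to\partial X_m$.

The space of psc metrics is locally path-connected, and $U_m$ is a $\mathrm{Diff}(\Sigma)$-invariant union of its path components. The Ricci positive members of $U_m$ therefore define a nonempty, open and closed subset of $\mathcal R^{\mathrm{Ric}>0}(\Sigma)/\mathrm{Diff}(\Sigma)$. It suffices to show that the sets $U_m$ are pairwise disjoint.

Suppose that $U_m$ meets $U_l$. Then we can identify $\partial X_m$ and $\partial X_l$ with $\Sigma$ so that the boundary metrics of the two fillings are psc-isotopic. Join them by a smooth path of psc metrics $\eta_\tau$, $0\le\tau\le1$, constant near its ends. On $[0,\ell]\times\Sigma$, the metric $dt^2+\eta_{t/\ell}$ has scalar curvature $\mathrm{scal}(\eta_{t/\ell})+O(\ell^{-2})$, which is positive for large $\ell$ (as in [GL, Lemma 3]). Thus
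$$Z=X_m\cup([0,\ell]\times\Sigma)\cup X_l$$
is a union of psc manifolds along isometric, totally geodesic boundaries.

The two seams can be smoothed as follows. In normal coordinates the metric is $dt^2+\xi_t$, where $\xi_t$ is smooth on each side of $t=0$ and $\partial_t\xi=0$ at $t=0$ from both sides. Mollify $\xi$ in $t$. Every term of the scalar curvature converges uniformly, except possibly $-\mathrm{tr}_\xi\,\partial_t^2\xi$. That term is linear in $\partial_t^2\xi$, which is replaced by an average of its nearby values. So the scalar curvature stays positive. Patch with the original metric by a fixed cutoff away from $t=0$, where the convergence is smooth. Hence $Z$ has a smooth psc metric.

The closed manifold $Z$ is $(2k-1)$-connected, hence spin. By Mayer–Vietoris, the restriction $H^i(Z)\to H^i(X_m)\oplus H^i(X_l)$ is injective for $i<4k$. Since $X_m$ and $X_l$ are parallelisable, the classes $p_1(Z),\dots,p_{k-1}(Z)$ vanish. By (c) and additivity of the signature,
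$$0=\mathrm{sign}(Z)=\pm8m\pm8l .$$
As $m,l\ge1$, this forces $m=l$. The sets $U_m$ are pairwise disjoint, and Theorem A follows. ∎
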